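\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Rigidity for $\ell^q$ frameworks in higher dimensions]{Infinitesimal rigidity for $\ell^q$ frameworks in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kitson and Power conjectured that a regular bar-joint framework in $(\bR^d,\|\cdot\|_q)$, $1<q<\infty$, $q\neq 2$, is minimally infinitesimally rigid exactly when its graph is $(d,d)$-tight. The conjecture is proved here in every dimension when $q$ is not an even integer, and for even $q\geq 2d^2-5d+4$. In three dimensions it is proved for all $q$. Thus in each dimension at most finitely many exponents remain undecided.
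\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Generic rigidity in the Euclidean plane is decided by the edge counts of Laman's theorem \cite{Lam}, whereas in Euclidean $3$-space the corresponding counts are not sufficient. For the non-Euclidean $\ell^q$ norms on the plane, Kitson and Power \cite{KP} showed that the minimally rigid graphs are the $(2,2)$-tight graphs. They conjectured \cite[Remark 3.16]{KP} that for $1<q<\infty$, $q\neq2$, counting continues to suffice in every dimension $d$. The relevant graphs are then the $(d,d)$-tight graphs, that is, the edge-disjoint unions of $d$ spanning trees. We prove this conjecture for $d=3$. For general $d$ we prove it for all $q$ other than the even integers with $4\leq q\leq 2d^2-5d+3$. For $d\geq4$ those exponents are left open.

The planar theorem has been extended to polyhedral norms by Kitson \cite{Kit} and to all non-Euclidean normed planes by Dewar \cite{Dew}. The closest earlier work in higher dimensions is that of Dewar, Kitson and Nixon \cite{DKN}. They restate the conjecture as the assertion that $(d,d)$-sparse graphs are independent. They verify it for graphs with at most $2d$ vertices, for graphs with minimum degree at most $d+1$ and maximum degree at most $d+2$, and, when $d=3$, for triangulations of the projective plane. Sugiyama and Tanigawa \cite{ST} relate the problem to secant varieties and record it as open. To our knowledge it had not been settled for any pair $(d,q)$ with $d\geq3$.

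As in the theory of body-bar frameworks (Tay \cite{Tay}, White and Whiteley \cite{WW}), the rigidity determinant of a tight graph is a signed sum over decompositions into spanning trees, and the task is to rule out cancellation. For non-integer $q$ this is done by analytic continuation. For odd $q$ the sign changes of the rigidity matrix allow us to pass to a matrix whose entries have poles. We treat that matrix by an induction in which one coordinate of a vertex tends to infinity and the resulting rigid pieces are contracted. For even $q$ we use a Henneberg-type induction together with the symmetry between the coordinates.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rigidity matrices}

Graphs are finite and simple. Multigraphs may have parallel edges but have no loops. Each edge $e$ is given a head $e^+$ and a tail $e^-$, and for a function $z$ on the vertices we write $z_e=z_{e^+}-z_{e^-}$. A superscript $k\in\{1,\dots,d\}$ indicates a coordinate. For a set $A$ of edges, $A[X]$ denotes the set of its members with both ends in $X$. Throughout, $1<q<\infty$, $q\neq2$, and
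\[ m=q-1. \]

\begin{definition}
For a multigraph $H=(V,E)$ and scalars $a=(a_{e,k})$, let $M(H,a)$ be the $|E|\times d|V|$ matrix of the linear map
\[ u\mapsto \Big(\sum_{k=1}^d a_{e,k}\,u_e^k\Big)_{e\in E}. \]
The \emph{rigidity matrix} $R_q(G,p)$ of a graph $G$ with a realisation $p:V\to\bR^d$ is $M(G,a)$ with $a_{e,k}=\sgn(p_e^k)|p_e^k|^m$. The framework $(G,p)$ is \emph{regular} if no realisation of $G$ has a rigidity matrix of larger rank.
\end{definition}

By \cite[Proposition 3.2]{KP}, the infinitesimal flexes of $(G,p)$ in $(\bR^d,\|\cdot\|_q)$ form the kernel of $R_q(G,p)$, and $(G,p)$ is infinitesimally rigid if and only if $\rank R_q(G,p)=d|V|-d$. It is therefore minimally infinitesimally rigid if and only if, in addition, the rows are independent.

A multigraph is \emph{$(d,d)$-sparse} if $|E[X]|\leq d|X|-d$ for all non-empty $X\subseteq V$, and \emph{$(d,d)$-tight} if also $|E|=d|V|-d$. By Nash-Williams' theorem \cite{NW} the sparse multigraphs are the unions of $d$ forests. They are thus the independent sets of a matroid, and the tight multigraphs are the edge-disjoint unions of $d$ spanning trees.

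Our main result is the following.

\begin{theorem}\label{Main}
Let $d\geq1$ and $1<q<\infty$, $q\neq2$. Suppose that
\begin{enumerate}
\item[(a)] $q$ is not an even integer, or
\item[(b)] $q\geq 2d^2-5d+4$, or
\item[(c)] $d\leq3$.
\end{enumerate}
Let $(G,p)$ be a regular bar-joint framework in $(\bR^d,\|\cdot\|_q)$. Then $\rank R_q(G,p)$ is the largest number of edges in a $(d,d)$-sparse subgraph of $G$. In particular, $(G,p)$ is infinitesimally rigid if and only if $G$ contains $d$ edge-disjoint spanning trees, and minimally infinitesimally rigid if and only if $G$ is $(d,d)$-tight.
\end{theorem}

For a $(d,d)$-tight multigraph $H$, let $D_H(a)$ be the determinant of the square matrix obtained from $M(H,a)$ by deleting the $d$ columns of one vertex. It is non-zero exactly when the rows of $M(H,a)$ are independent. Laplace expansion, with the columns grouped by coordinate, gives
\begin{equation}\label{Expansion}
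D_H(a)=\sum_{(T_1,\dots,T_d)}\pm\prod_{k=1}^d\prod_{e\in T_k}a_{e,k}.
\end{equation}
The sum is over the ordered partitions of $E$ into spanning trees, and so is non-empty. For a tight graph $G$ we write $D_G^q(p)$ for the determinant obtained in this way from $R_q(G,p)$.

\begin{lemma}\label{Reduction}
Fix $d$ and $q$. If $D_G^q$ is not identically zero for any $(d,d)$-tight graph $G$, then the conclusions of Theorem \ref{Main} hold.
\end{lemma}

\begin{proof}
The rows indexed by $E[X]$ involve only the vertices of $X$ and annihilate the translations. Hence an independent set of rows is always $(d,d)$-sparse.

Conversely, let $G'$ be a sparse subgraph of $G$ and view it inside a complete graph $K_n$ with $n\geq 2d$. Since $K_n$ contains $d$ edge-disjoint spanning trees, a matroid basis containing $E(G')$ is a tight graph. By hypothesis, then, the rows of $G'$ are independent for some realisation. This gives the rank formula for regular frameworks, and the other statements follow from it.
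\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Non-integer exponents}

When $q$ is not an integer, a classical monodromy argument shows that the terms of \eqref{Expansion} are linearly independent.

\begin{lemma}\label{Monodromy}
Let $\ell_1,\dots,\ell_r$ be pairwise non-proportional real linear forms which are positive on a non-empty open set $\Omega$. If $m\notin\mathbb{Z}$ then the functions $\prod_{j\in J}\ell_j^m$, $J\subseteq\{1,\dots,r\}$, are linearly independent on $\Omega$.
\end{lemma}

\begin{proof}
Restrict to a line meeting $\Omega$ on which $\ell_j=\alpha_j(t-t_j)$, with the $\alpha_j$ non-zero and the $t_j$ distinct. Suppose there is a non-trivial relation on an interval of this line inside $\Omega$, and take one with fewest terms. It has at least two terms, so some index $j$ occurs in some but not all of them. Continue the relation analytically along a loop in $\mathbb{C}$ which winds once about $t_j$ and does not wind about the other $t_i$. The terms containing $j$ are multiplied by $e^{2\pi i m}\neq1$ and the others are unchanged. Subtracting the two relations gives a shorter one, which is a contradiction.
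\end{proof}

\begin{theorem}\label{NonInteger}
If $q$ is not an integer and $G$ is a $(d,d)$-tight graph, then $D_G^q(p)\neq0$ for almost every $p$.
\end{theorem}

\begin{proof}
Let $\Omega$ be a component of the set on which all the forms $p_e^k$ are non-zero. On $\Omega$ the functions $|p_e^k|$ are linear, and they are pairwise non-proportional because $G$ is simple. Distinct terms of \eqref{Expansion} involve distinct sets of pairs $(e,k)$. By Lemma \ref{Monodromy}, $D_G^q$ is a non-zero real analytic function on $\Omega$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Odd exponents}\label{OddSection}

In this section $m$ is a positive integer, and we prove the following.

\begin{theorem}\label{Odd}
If $q\geq3$ is an odd integer and $G$ is a $(d,d)$-tight graph, then $D_G^q$ is not identically zero.
\end{theorem}

The first step replaces signs by reciprocals. The lemma is an instance of the relationship between locally constant functions and rational functions on the complement of a hyperplane arrangement (see Varchenko and Gelfand \cite{VG} and Brion and Vergne \cite{BV}). We include a direct proof.

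\begin{lemma}\label{Signs}
Let $T$ range over a finite family of oriented trees with vertex set $V$, and let $c_T\in\bR$. If $\sum_Tc_T\prod_{e\in T}\sgn(y_e)=0$ for every injective $y:V\to\bR$, then the rational function $f(y)=\sum_Tc_T\prod_{e\in T}y_e^{-1}$ is zero.
\end{lemma}

\begin{proof}
We use induction on $|V|$, the case $|V|=1$ being trivial. Fix distinct $i,j\in V$. After changing the signs of some $c_T$, we may suppose that $ij$ has the same orientation in every tree containing it. Let $y$ satisfy $y_i=y_j$ and have no other coincidences. Comparing the hypothesis at nearby points on the two sides of the hyperplane $y_i=y_j$ gives
\[ \sum_{T\ni ij}c_T\prod_{e\in T-ij}\sgn(y_e)=0. \]
This is a relation of the same kind for the contracted trees $T/ij$. By induction $\sum_{T\ni ij}c_T\prod_{e\in T-ij}y_e^{-1}$ vanishes on the hyperplane, and so $f$ has no pole there. As $i,j$ were arbitrary, $f$ is a polynomial. It is homogeneous of negative degree and is therefore zero.
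\end{proof}

The lemma will lead us to the entries $(x_e^k)^m/y_e^k$, with $x$ and $y$ independent. To argue by induction we need a larger class of matrices, in which parallel edges are allowed and the first coordinate is pinned on a set of roots.

Let $F$ be a field of characteristic zero. A \emph{weight} over $F$ is an element $f(s,t)$ of $F(t)[s]$, of degree at most $m$ in $s$, such that the coefficient $\hat f(t)$ of $s^m$ vanishes at $t=\infty$.

\begin{definition}
A \emph{rooted system} of dimension $d$ over $F$ consists of a multigraph $(V,E)$, a possibly empty set $R\subseteq V$, and, for each edge $e$, a polynomial $g_e\in F[s]$ of degree exactly $m$ and weights $f_{e,2},\dots,f_{e,d}$. The weights must satisfy the following condition.
\begin{enumerate}
\item[(I)] For each $k\geq2$ and each pair of vertices, the functions $\hat f_{e,k}$ of the edges $e$ joining that pair are linearly independent over $F$.
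\end{enumerate}
An edge may be reversed on replacing $g_e(s)$ and $f_{e,k}(s,t)$ by $-g_e(-s)$ and $-f_{e,k}(-s,-t)$. In (I), parallel edges are understood to be oriented alike.
\end{definition}

Let $K$ be the field obtained from $F$ by adjoining indeterminates $x_v^k$ $(1\leq k\leq d)$ and $y_v^k$ $(2\leq k\leq d)$ for $v\in V$. The \emph{rows} of the system are the linear forms
\[ \rho_e(u)=g_e(x_e^1)\,u_e^1+\sum_{k=2}^d f_{e,k}(x_e^k,y_e^k)\,u_e^k \]
on the space $\U_R=\{u:V\to K^d \mid u^1=0 \text{ on } R\}$. They are unaffected by reversing edges.

For non-empty $X\subseteq V$, the forms $u_i^k-u_j^k$ with $i,j\in X$ span a space $L_R(X)$ of forms on $\U_R$, of dimension
\[ b_R(X)=(d-1)(|X|-1)+\min\{|X\setminus R|,\,|X|-1\}. \]
We call the system \emph{sparse} if $|E[X]|\leq b_R(X)$ for all such $X$. The rows of $E[X]$ lie in $L_R(X)$, so a system with independent rows is sparse.

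\begin{proposition}\label{Rooted}
The rows of a sparse rooted system are linearly independent over $K$.
\end{proposition}

\begin{proof}
We use induction on $d$ and then on $|E|$, over all fields $F$ at once. Rows in different components involve different variables, so we may assume that the multigraph is connected and that $E\neq\emptyset$. We may also assume that $R\neq\emptyset$, since replacing an empty root set by a single vertex leaves $b_R$ unchanged and only restricts the rows to a subspace.

Suppose that $R=V$. Then the first coordinate is absent from the rows, and sparsity forces $d\geq2$. The polynomials $f_{e,2}(s,y_e^2)$ have degree $m$, by (I). Together with the remaining weights they define a sparse system of dimension $d-1$ over $F(y_v^2:v\in V)$, with no roots and with the same rows. The induction hypothesis applies.

Otherwise some $v\in R$ has a neighbour outside $R$. Let $S$ be the set of edges from $v$ to $V\setminus R$, oriented with tail $v$, and let $N$ be the set of their heads. Put
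\[ E_0=E\setminus S,\qquad R'=R\cup N, \]
and let $\rho_e'$ be the restriction of $\rho_e$ to $\U_{R'}$. By induction the rows $\rho_e$, $e\in E_0$, are independent. The restricted rows $\rho'_e$ need not be.

\smallskip
\emph{Step 1: the rigid pieces.}
Let $A\subseteq E_0$ be the union of the circuits (minimal dependent subsets) of the family $(\rho_e')_{e\in E_0}$. Let $\B$ be the partition of $V$ into the vertex sets of the components of $(V,A)$.

If $C$ is a circuit then, by the induction hypothesis with root set $R'$, there is a set $X$ with $|C[X]|>b_{R'}(X)$. Since $C[X]$ is then dependent, $C=C[X]$. The rank of $C$ is $|C|-1\geq b_{R'}(X)$, and so its restricted rows span $L_{R'}(X)$.

It follows that the restricted rows of $A$ span the same space as the forms $u_e^k$ with $e\in A$ and $1\leq k\leq d$. This space is $\bigoplus_{B\in\B}L_{R'}(B)$. Hence the restricted rows of $A[B]$ span $L_{R'}(B)$ for each $B\in\B$, and the common kernel of the restricted rows of $A$ is
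\[ \U^*=\{u\in\U_{R'} : u \text{ is constant on each } B\in\B\}. \]
No circuit meets $E_0\setminus A$, so the rows of $E_0\setminus A$ remain independent when restricted to $\U^*$. In particular each of these edges joins two different members of $\B$.

\smallskip
\emph{Step 2: a count.}
Let $F^*\subseteq K$ be generated over $F$ by the differences $x_i^k-x_j^k$ and $y_i^k-y_j^k$ for which $i$ and $j$ lie in the same member of $\B$. The rows of $A$ have coefficients in $F^*$. Let $h_e\neq0$ be the leading coefficient of $g_e$, let $S_B$ be the set of edges of $S$ with head in $B$, and define
\[ \Lambda_B=\Big\{\lambda\in(F^*)^{S_B} : \sum_{e\in S_B}\lambda_eh_eu^1_{e^+}\in\spn\{\rho_e:e\in A[B]\}\Big\}. \]
The rows $\rho_e$, $e\in A[B]$, are independent and their restrictions have rank $b_{R'}(B)$. So the members of their span which vanish on $\U_{R'}$ form a space of dimension $|A[B]|-b_{R'}(B)$. This is a subspace of the span of the forms $u_j^1$, $j\in N\cap B$, and the map $\lambda\mapsto\sum\lambda_eh_eu^1_{e^+}$ is onto the latter span. Thus
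\begin{equation}\label{DimLambda}
\dim\Lambda_B=|S_B|+|A[B]|-b_{R'}(B)-|N\cap B|.
\end{equation}

Let $X\ni v$ be a union of $c$ members of $\B$, of which $c_0$ are disjoint from $R'$. Then
\begin{align*}
\sum_{B\subseteq X}\big(b_{R'}(B)+|N\cap B|\big)&=(d-1)(|X|-c)+|X\setminus R|-c_0\\
&=b_R(X)-(d-1)(c-1)-c_0.
\end{align*}
Together with \eqref{DimLambda} and the inequality $|E[X]|\leq b_R(X)$, this gives
\begin{equation}\label{Count}
|(E_0\setminus A)[X]|+\sum_{B\subseteq X}\dim\Lambda_B\leq(d-1)(c-1)+c_0.
\end{equation}
Taking for $X$ the member $B_v$ of $\B$ which contains $v$, we find that $\Lambda_{B_v}=0$.

\smallskip
\emph{Step 3: the contracted system.}
Choose a representative vertex in each $B\in\B$ and denote its indeterminates by $x_B^k,y_B^k$. These are algebraically independent over $F^*$ and generate $K$ over $F^*$. For an edge $e\in E$ with head in $B$ and tail in $B'\neq B$ write
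\[ x_e^k=x_B^k-x_{B'}^k+\alpha_{e,k},\qquad y_e^k=y_B^k-y_{B'}^k+\beta_{e,k}, \]
so that $\alpha_{e,k},\beta_{e,k}\in F^*$, and put
\[ g_e^*(s)=g_e(s+\alpha_{e,1}),\qquad f^*_{e,k}(s,t)=f_{e,k}(s+\alpha_{e,k},\,t+\beta_{e,k}). \]

We define a system over $F^*$ with vertex set $\B$, whose roots are the members of $\B$ meeting $R'$. It has two kinds of edges. The \emph{old} edges are those of $E_0\setminus A$, with the data $g_e^*,f_{e,k}^*$. For each $B\neq B_v$, and each $\lambda$ in a chosen basis of $\Lambda_B$, there is a \emph{new} edge with tail $B_v$, head $B$, polynomial $s^m$ and weights $\sum_{e\in S_B}\lambda_ef^*_{e,k}$.

Both ends of a new edge are roots, so its polynomial plays no role. The rows of the contracted system are thus the restrictions to $\U^*$ of the forms $\rho_e$, $e\in E_0\setminus A$, and of the forms $\sum_{e\in S_B}\lambda_e\rho_e$.

To verify (I) it suffices to show that, for each $k\geq 2$ and distinct $B,B'$, the functions $\hat f_{e,k}(t+\beta_{e,k})$ of all the edges of $E$ joining $B$ to $B'$, oriented alike, are linearly independent over $F^*$. Group these edges according to their pair of ends in $V$. Within a group $\beta_{e,k}$ is constant, so the functions are independent by (I). For $e$ and $e'$ in different groups, the element $\beta_{e,k}-\beta_{e',k}=y_e^k-y_{e'}^k$ is transcendental over $F$, while the poles of each $\hat f_{e,k}$ are algebraic over $F$. Functions from different groups therefore have no pole in common. A non-zero rational function which vanishes at infinity has a pole, and independence follows.

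The contracted system is sparse. For vertex sets containing $B_v$ this is \eqref{Count}. Other vertex sets span only old edges, and the rows of these are independent by Step 1. By \eqref{DimLambda} the contracted system has at most $|E|-|N|<|E|$ edges. Its rows are therefore independent, by induction.

\smallskip
\emph{Step 4: letting $x_v^1$ tend to infinity.}
Put $\xi=x_v^1$ and let $K_0$ be generated over $F$ by all the other indeterminates. An edge of $E_0$ at $v$ has both ends in $R$, so every row of $E_0$ has coefficients in $K_0$. For $e\in S$, the row $\rho_e$ is the sum of $g_e(x^1_{e^+}-\xi)u^1_{e^+}$ and a form with coefficients in $K_0$.

Suppose that $\sum_{e\in E}\omega_e\rho_e=0$, with the $\omega_e\in K_0[\xi]$ not all zero. Since the rows of $E_0$ are independent, $\omega$ does not vanish on $S$. Let $\delta$ be the largest degree of $\omega_e$ for $e\in S$, and let $\lambda\in K_0^S$ be the non-zero vector of coefficients of $\xi^\delta$.

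Since $m\geq1$, the coefficient of $\xi^{\delta+m}$ in the relation has the form
\[ (-1)^m\sum_{e\in S}\lambda_eh_eu^1_{e^+}+\sum_{e\in E_0}\mu_e\rho_e=0. \]
Restriction to $\U_{R'}$ gives $\sum\mu_e\rho_e'=0$, so $\mu$ is supported on $A$. The displayed identity then splits over the members of $\B$. It shows that $\lambda|_{S_B}$ lies in the $K$-span of $\Lambda_B$ for every $B$.

Now restrict the original relation to $\U^*$, where no row involves $\xi$ and the rows of $A$ vanish, and take the coefficient of $\xi^\delta$. We find that on $\U^*$ the form $\sum_{e\in S}\lambda_e\rho_e$ is a combination of the rows of $E_0\setminus A$. As $\lambda\neq0$, this is a non-trivial dependence among the rows of the contracted system, contrary to Step 3.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Odd}]
Here $m$ is even, so $\sgn(t)|t|^m=\sgn(t)t^m$. Suppose that $D_G^q$ is identically zero. Let $y:V\to\bR^d$ be injective in each coordinate. Then
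\[ D_G\big(\sgn(y_e^k)(x_e^k)^m\big) \]
is a polynomial in $x$ which vanishes for all $x$ near $y$, and hence for all $x$. In view of \eqref{Expansion} we may apply Lemma \ref{Signs} to $y^1,\dots,y^d$ in turn, each time keeping all other variables fixed. This shows that $D_G\big((x_e^k)^m/y_e^k\big)$ is the zero rational function.

On the other hand, take $F=\bR(y_v^1:v\in V)$, $R=\emptyset$, $g_e(s)=s^m/y_e^1$ and $f_{e,k}(s,t)=s^m/t$. Since $G$ is simple, (I) holds. We obtain a sparse rooted system whose rows are those of $M\big(G,((x_e^k)^m/y_e^k)\big)$. By Proposition \ref{Rooted} these rows are independent, which is a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Even exponents}

Now let $q\geq4$ be even, so that $m\geq3$ is odd and $\sgn(t)|t|^m=t^m$. The induction in this section creates edges with unrestricted rows, and so we include such edges from the start.

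\begin{definition}
A \emph{mixed multigraph} is a multigraph whose edges are divided into \emph{bars} and \emph{free edges}, with no two bars parallel. Its matrix is $M(H,a)$, where $a_{e,k}=(x_e^k)^m$ for a bar $e$, and where the $x_v^k$ and the entries $a_{e,k}$ of the free edges are independent indeterminates.
\end{definition}

\begin{theorem}\label{Even}
Suppose that $m\geq\max\{2d-1,\,(d-1)(2d-3)\}$ or that $d=3$. Then the matrix of every $(d,d)$-tight mixed multigraph has independent rows.
\end{theorem}

Three lemmas precede the proof. The first is the reduction step in the known inductive construction of tight multigraphs (Tay \cite{Tay2}, Frank and Szeg\H{o} \cite{FS}).

\begin{lemma}\label{Split}
If $v$ has degree at most $2d-1$ in a $(d,d)$-tight multigraph with at least two vertices, then there is a partition into $d$ spanning trees, each having degree $1$ or $2$ at $v$.
\end{lemma}

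\begin{proof}
Choose a partition minimising the sum of the squares of the degrees at $v$. Suppose that a tree $T$ has degree at least $3$ at $v$. Then another tree $T'$ has a single edge $vw$ at $v$. Take an edge $e=vw'$ of $T$ leading to a component $C$ of $T-v$ which does not contain $w$. The path from $w$ to $w'$ in $T'$ avoids $v$ and has an edge $e'$ with exactly one end in $C$. Exchanging $e$ and $e'$ gives two spanning trees and lowers the sum, which is a contradiction.
\end{proof}

\begin{lemma}\label{Rainbow}
Let $s<d$ and let $\ell_{i,k}$ $(1\leq i\leq s,\ 1\leq k\leq d)$ be vectors in an $s$-dimensional space. Suppose that linear independence of subfamilies is preserved by every permutation of the indices $k$. If $(\ell_{i,\kappa(i)})_i$ is a basis for some map $\kappa$, then it is a basis for some injective $\kappa$.
\end{lemma}

\begin{proof}
Choose such a $\kappa$ with image as large as possible, and suppose that it is not injective. Then at least two values are omitted. We may assume that $J=\kappa^{-1}(1)$ has at least two elements and that $2$ and $3$ are omitted. Work modulo the span of the $\ell_{i,\kappa(i)}$ with $i\notin J$. By symmetry $(\ell_{i,k})_{i\in J}$ is a basis of the quotient for each of $k=1,2,3$. By maximality, no non-constant map $J\to\{1,2,3\}$ gives a basis.

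The transition matrix between the bases for $k=1$ and $k=2$ is therefore invertible, and all its non-empty proper principal minors vanish. The directed graph of its non-zero entries contains a cycle. A shortest cycle has no chord, so its vertices index a non-zero principal minor. Hence this cycle passes through all of $J$, and there are no other non-zero entries.

Thus there is a cyclic permutation $\pi\neq\mathrm{id}$ of $J$ such that $\ell_{i,2}$ is proportional to $\ell_{\pi(i),1}$ in the quotient for all $i\in J$. By symmetry the same holds with the pair $(2,1)$ replaced by $(3,2)$ or by $(3,1)$. This gives $\pi^2=\pi$, a contradiction.
\end{proof}

\begin{lemma}\label{Products}
Let $\xi_1,\dots,\xi_r$ be elements of a field $K\supseteq\mathbb{Q}$ which are algebraically independent over $\mathbb{Q}$, and put $b_j=(1-t\xi_j)^m$.
\begin{enumerate}
\item[(i)] If $r\leq m$ then the $b_j$ are linearly independent in $K[t]/(t^r)$.
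\item[(ii)] If $L=\binom r2\leq m$ then the products $b_ib_j$, $i<j$, are linearly independent in $K[t]/(t^L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Vandermonde's determinant.

For (ii) we show by induction on $r$ that the square matrix with rows indexed by $t^0,\dots,t^{L-1}$, whose columns are the coefficient vectors of the products, is non-singular. This is clear for $r\leq2$. Put $L'=\binom{r-1}2$. By (i), column operations not involving $\xi_r$ replace the $b_ib_r$, $i<r$, by polynomials $P_ab_r$, $0\leq a\leq r-2$, where $P_a\equiv t^a$ modulo $t^{r-1}$.

The coefficient of $t^l$ in $P_ab_r$ is $\binom m{l-a}(-\xi_r)^{l-a}$ plus terms of lower degree in $\xi_r$. Expand the determinant along these $r-1$ columns. The highest possible power of $\xi_r$ arises only from the rows $l=L',\dots,L-1$. Up to sign, its coefficient is the determinant for $r-1$ multiplied by
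\[ \det\left[\binom m{L'+i-a}\right]_{0\leq i,a\leq r-2}. \]
By the dual Jacobi--Trudi identity \cite[I.3 and I.5]{Mac}, this is the number of semistandard tableaux with $L'$ rows of length $r-1$ and entries at most $m$. It is positive because $L'\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Even}]
We use induction on the number of vertices, the case of one vertex being trivial. Let $H$ be a tight mixed multigraph with at least two vertices. It has a vertex $v$ of degree $\nu=d+s$ with $0\leq s\leq d-1$. Number the edges at $v$ from $1$ to $\nu$, orient them with head $v$, and let $w_j$ be the tail of the $j$th edge.

By Lemma \ref{Split} we may assume that, in some partition into spanning trees, the pairs $\{2i-1,2i\}$, $1\leq i\leq s$, are the edges at $v$ of the trees which have degree $2$ there. Adding the free edges $w_{2i-1}w_{2i}$ to $H-v$ then gives a tight mixed multigraph $H'$. Its rows are independent, by induction.

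\smallskip
\emph{Step 1: the determinant at $v$.}
If the $j$th edge is a bar put $\xi_j^k=x^k_{w_j}$, and if it is free let the $\xi_j^k$ be new indeterminates. No two bars are parallel, so the $\xi_j^k$ are distinct indeterminates. Let $K$ be generated over $\mathbb{Q}$ by these and by the indeterminates of $H-v$. Put $X_k=(\xi_j^k)_j\in K^\nu$. Products and powers of vectors in $K^\nu$ are taken entrywise, and $\one$ is the all-ones vector.

Let $U$ be the kernel over $K$ of the matrix of $H-v$. It has dimension $\nu$ and contains the $d$-dimensional space of translations. For $u\in U$ put $\tau_k(u)=(u^k_{w_j})_j\in K^\nu$, and let $U_k=\tau_k(U)$. Fix a basis of $U$. For vectors $a_k=(a_{j,k})_j$, let
\[ \Delta(a)=\sum_{c:\{1,\dots,\nu\}\to\{1,\dots,d\}}P_c\prod_{j=1}^\nu a_{j,c(j)},\qquad P_c\in K, \]
be the determinant of the map $u\mapsto\sum_ka_k\tau_k(u)$ from $U$ to $K^\nu$.

Suppose that the edges at $v$ are given the entries $a_{j,k}$. By considering kernel vectors which vanish at $v$, we see that the rows of $H$ are independent if and only if $\Delta(a)\neq0$. Put $z_k=x_v^k$. Since the entries of free edges may be specialised, it suffices to derive a contradiction from the identity
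\begin{equation}\label{Vanish}
\Delta\big((z_1\one-X_1)^m,\dots,(z_d\one-X_d)^m\big)=0\quad\text{in }K[z_1,\dots,z_d].
\end{equation}

A permutation $\sigma$ of the coordinates acts on $K$ by permuting indeterminates. It acts semilinearly on $U$ by $(\sigma u)^{\sigma(k)}_w=\sigma(u_w^k)$. Acting entrywise on $K^\nu$, it preserves linear independence, carries $X_k$ to $X_{\sigma(k)}$, and carries $U_k$ onto $U_{\sigma(k)}$. Appeals to symmetry below refer to these actions.

\smallskip
\emph{Step 2: a balanced term.}
Consider the forms $\ell_{i,k}(u)=u^k_{w_{2i}}-u^k_{w_{2i-1}}$ on the $s$-dimensional quotient of $U$ by the translations. The rows of $H'$ are independent, so by multilinearity $(\ell_{i,\kappa(i)})_i$ is a basis of the dual space for some $\kappa$. By symmetry and Lemma \ref{Rainbow} we may take $\kappa$ to be injective.

Define $c_0(2i-1)=c_0(2i)=\kappa(i)$, and let $c_0$ map the other $d-s$ edges bijectively to the other $d-s$ coordinates. Suppose that $u\in U$ satisfies $u^{c_0(j)}_{w_j}=0$ for all $j$. Then every $\ell_{i,\kappa(i)}(u)$ vanishes, so $u$ is a translation, and hence $u=0$ because $c_0$ is onto. This shows that $P_{c_0}\neq0$.

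\smallskip
\emph{Step 3: separating the multidegrees.}
For $n=(n_1,\dots,n_d)$ with sum $\nu$, let $\Delta_n$ be the part of $\Delta$ which has degree $n_k$ in $a_k$ for each $k$. Put $B_k=(\one-t_kX_k)^m$. With $t_k=1/z_k$, the identity \eqref{Vanish} reads
\[ \sum_{n'}z_1^{mn_1'}\cdots z_d^{mn_d'}\,\Delta_{n'}(B_1,\dots,B_d)=0. \]
Consider a monomial $\prod_kz_k^{mn_k-i_k}$ with $0\leq i_k<m$ for all $k$. The term $n'$ can contribute to it only if $n'_k\geq n_k$ for all $k$. Since both sums equal $\nu$, this forces $n'=n$. Hence, for every $n$,
\begin{equation}\label{Truncated}
\Delta_n(B_1,\dots,B_d)\equiv0\pmod{t_1^m,\dots,t_d^m}.
\end{equation}

\smallskip
\emph{Step 4: large $m$.}
Suppose that $m\geq\max\{2d-1,(d-1)(2d-3)\}$, so that $\nu\leq m$ and $\binom{2s}2\leq m$. Take $n_k=|c_0^{-1}(k)|\in\{1,2\}$ in \eqref{Truncated}.

For each $k$ with $n_k=1$, Lemma \ref{Products}(i) provides a linear functional on $K[t_k]/(t_k^m)$ which is $1$ on the entry of $B_k$ indexed by $c_0^{-1}(k)$ and $0$ on the other entries. Applying these functionals leaves only the terms $c$ which agree with $c_0$ on the last $d-s$ edges. In such a term each remaining coordinate is assigned to two of the first $2s$ edges. Lemma \ref{Products}(ii), with $r=2s$, now provides for each of these coordinates $k$ a functional which selects the pair $c_0^{-1}(k)$. We obtain $P_{c_0}=0$, contrary to Step 2.

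\smallskip
\emph{Step 5: three dimensions.}
Suppose that $d=3$, so that $s\leq2$ and $\nu\leq5$. Since $m\geq3$, \eqref{Truncated} applies to all coefficients of degree at most $2$ in each $t_k$. The $\xi_j^k$ are independent indeterminates, so any $\nu$ distinct monomials in $X_1,X_2,X_3$ form a basis of $K^\nu$.

The spaces $U_k$ contain $\one$ and, by symmetry, have a common dimension $r+1$. We have $r\leq s$, and Step 2 shows that $r\geq1$ if $s\geq1$. So either $r=s$, or $s=2$ and $r=1$.

Suppose first that $r=s$. Then $\ker\tau_1$ consists of the translations in the second and third coordinates. It follows that $\Delta_{(s+1,1,1)}(\one,a_2,a_3)$ is a non-zero multiple of the determinant of the images of $a_2$ and $a_3$ in the plane $K^\nu/U_1$. Let $W_k$ be the image of $\spn\{X_k,X_k^2\}$ in this plane. By \eqref{Truncated} with $t_1=0$, the determinant vanishes on $W_2\times W_3$. But $W_2+W_3$ is the whole plane, and $\dim W_2=\dim W_3$ by symmetry. This is a contradiction.

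Now suppose that $s=2$ and $r=1$, and write $U_k=\spn\{\one,g_k\}$. Expanding $\Delta$ in a basis of $U$ which includes the three coordinate translations shows that it is a linear combination of the three determinants $\det[a_1,a_2,a_3,a_kg_k,a_lg_l]$, $k<l$. These have distinct multidegrees. Since $\Delta\neq0$, we may relabel the coordinates so that the term with $(k,l)=(1,2)$ is non-zero. Then \eqref{Truncated} with $t_2=0$ gives
\begin{equation}\label{Five}
\det[B_1,\,B_1g_1,\,\one,\,g_2,\,B_3]\equiv0\pmod{t_1^3,t_3^3}.
\end{equation}

\emph{Case 1: $U_1=U_2$.} By symmetry all three spaces are equal, and we may take $g_k=g$ for all $k$. No four entries of $g$ are equal. Otherwise we could take $g$ to have a single non-zero entry, and $\det[a_1,a_2,a_3,a_1g,a_2g]$ would vanish.

The coefficient of $t_1^2$ in \eqref{Five} shows that $\det[X_1,X_1g,\one,g,Y]=0$ for $Y=\one,X_3,X_3^2$. By symmetry this also holds for $Y=X_2,X_2^2$, and so it holds for all $Y$. Hence there is a non-trivial relation
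\[ (\alpha\one+\beta X_1)g=\gamma\one+\delta X_1. \]
Necessarily $(\alpha,\beta)\neq(0,0)$, so $\alpha\one+\beta X_1$ has at most one zero entry. If $\alpha\delta=\beta\gamma$ then $g$ would have four equal entries. So $g$ is the entrywise image of $X_1$ under a M\"obius transformation. By symmetry it is also such an image of $X_2$. The first four entries of $X_1$ and of $X_2$ then have the same cross-ratio, which contradicts their algebraic independence.

\emph{Case 2: $U_1\neq U_2$.} Put $Q=U_1+U_2$, a space of dimension $3$. The coefficient of $t_1$ in \eqref{Five} shows that, in the plane $K^5/Q$, the vector $X_1$ has zero determinant with each of $X_3$ and $X_3^2$. By symmetry so does $X_2$.

Suppose that $X_1\notin Q$, and hence also $X_2\notin Q$. The images of $X_1,X_2,X_3,X_3^2$ span the plane, so $X_3$ and $X_3^2$ must both lie in $Q$. Thus $U_1+U_2=\spn\{\one,X_3,X_3^2\}$, and by symmetry $U_1+U_3=\spn\{\one,X_2,X_2^2\}$. These two spaces meet in a line, yet both contain the $2$-dimensional space $U_1$. This is impossible.

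Therefore $X_1,X_2\in Q$ and $Q=\spn\{\one,X_1,X_2\}$. By symmetry $U_1+U_3=\spn\{\one,X_1,X_3\}$, and taking the intersection gives $U_1=\spn\{\one,X_1\}$. We may thus take $g_k=X_k$ for each $k$. The coefficient of $t_1^2t_3$ in \eqref{Five} is then
\[ -m\Big(m^2-\binom m2\Big)\det[X_1,X_1^2,\one,X_2,X_3]\neq0. \]
This final contradiction completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We verify the hypothesis of Lemma \ref{Reduction}. If $q$ is not an even integer it follows from Theorems \ref{NonInteger} and \ref{Odd}.

If $q\geq4$ is even we apply Theorem \ref{Even} to a tight graph in which every edge is a bar. For $d\leq2$ the required inequality holds because $m\geq3$, and the case $d=3$ is covered explicitly. For $d\geq4$ we have $(d-1)(2d-3)\geq2d-1$, and the inequality $m\geq(d-1)(2d-3)$ is condition (b).
\end{proof}

\begin{remark}
When $q$ is even, or is not an integer, the proofs show that in the cases covered by Theorem \ref{Main} almost every realisation of a tight graph is infinitesimally rigid. For odd $q$ the determinant is only piecewise polynomial. We have shown that the infinitesimally rigid realisations form a non-empty open set. This is what the statement about regular frameworks requires, and it is the form of the conjecture given in \cite{DKN}. We make no claim that this set is dense.
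\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further directions}

What remains of the conjecture is the case of even $q$ with $4\leq q\leq2d^2-5d+3$ and $d\geq4$, beginning with $d=q=4$. The method of Section \ref{OddSection} does not apply to it directly. Condition (I) survives contraction because generic translates of a function with a pole are linearly independent, whereas the translates of $t^m$ span a space of dimension only $m+1$. Lemma \ref{Products}(ii) cannot be improved either, since the space $K[t]/(t^m)$ in which it is used has dimension $m$.

The planar theorem of \cite{KP} also covers $q=1$ and $q=\infty$, and our arguments do not reach these norms. For $q=1$ Lemma \ref{Signs} still applies, but Step 4 in the proof of Proposition \ref{Rooted} requires $m\geq1$.

\end{document}
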